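\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{cleveref}
\numberwithin{equation}{section}
\declaretheorem[numberwithin=section,name=Theorem]{theorem}
\declaretheorem[sibling=theorem,name=Lemma]{lemma}
\declaretheorem[sibling=theorem,name=Proposition]{proposition}
\declaretheorem[sibling=theorem,name=Corollary]{corollary}
\declaretheorem[sibling=theorem,name=Remark,style=remark]{remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathfrak M}
\newcommand{\W}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\less}{\lessapprox}
\newcommand{\wave}{e^{it\sqrt{-\Delta}}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Spherical maximal functions of complex order]{Spherical maximal functions of complex order and local smoothing relative to fractal measures}
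\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Stein's spherical maximal operators of complex order $\alpha$ on $\R^n$. For every $n\geq 3$ and $2\leq p\leq \frac{2(n+1)^2}{(n-1)(n+3)}$, we prove that they are bounded on $L^p$ when $\re\alpha>\frac1p-\frac{n-1}2$, which is sharp up to the endpoint. In particular, Bourgain's circular maximal theorem has an analogue in every dimension: the operator of order $1-\frac n2$ is bounded on $L^p$ for $p$ slightly larger than $2$. The local smoothing estimates from which such bounds are usually derived are open for $n\geq4$. We show that they become accessible when Lebesgue measure is replaced by a measure of smaller dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The \emph{spherical means of order $\alpha$} on $\R^n$ are defined for $\re\alpha>0$ by
\[
A^\alpha_tf(x)=\frac1{\Gamma(\alpha)}\int_{|y|<1}(1-|y|^2)^{\alpha-1}f(x-ty)\,dy,
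\]
and for all complex $\alpha$ by analytic continuation. Up to a constant, $A^0_t$ is the average over the sphere of radius $t$. We consider the maximal operators
\[
\M^\alpha f(x)=\sup_{t>0}|A_t^\alpha f(x)|,\qquad \W f(x)=\sup_{0<t\leq2}|\wave f(x)|,
\]
acting at first on Schwartz functions. Let
\[
p_n=\frac{2(n+1)^2}{(n-1)(n+3)}=2+\frac{8}{(n-1)(n+3)}.
\]

For $2\leq p\leq p_n$, we find the sharp $L^p$-bounds for both operators, up to the endpoint. (See \Cref{thm:stein,thm:wave}.) To our knowledge, no sharp bound was known for any $n\geq4$ and $2<p\leq\frac{2n}{n-1}$. As a consequence, we determine the dimensions in which the maximal $k$-th derivative of the spherical averages is bounded on some $L^p$ space. (See \Cref{cor:derivative}.) All of these results come from a local smoothing estimate relative to measures of dimension less than $n+1$. (See \Cref{thm:fractal}.)

\subsection{Spherical means of complex order}
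Stein \cite{Ste76} introduced $\M^\alpha$ in his proof of the spherical maximal theorem. He showed that it is bounded on $L^p(\R^n)$ if $1<p\leq2$ and $\re\alpha>1-n+\frac np$, or if $p\geq2$ and $\re\alpha>\frac{2-n}p$. The first condition is optimal, and he left open the optimal condition for $p>2$. Both of his conditions force $\re\alpha>1-\frac n2$. Bourgain's circular maximal theorem \cite{Bou86} says that in the plane, the borderline order $\alpha=1-\frac n2=0$ becomes admissible when $p>2$.

Liu, Shen, Song and Yan \cite{LSSY24} proved that for $p\geq2$, boundedness requires
\[
\re\alpha\geq\max\Big(\frac1p-\frac{n-1}2,\ -\frac{n-1}p\Big),
\]
and strict inequality is expected to be sufficient. The two terms agree at $p=\frac{2n}{n-1}$. Since the work of Mockenhaupt, Seeger and Sogge \cite{MSS92}, sufficient conditions have been derived from local smoothing estimates
\begin{equation}\label{eq:LS}
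\|\wave P_\lambda f\|_{L^p(\R^n\times[1,2])}\les\lambda^\sigma\|f\|_p ,
\end{equation}
where $P_\lambda$ is a smooth projection to the frequencies $|\xi|\sim\lambda$. By Sobolev embedding in $t$, \eqref{eq:LS} gives boundedness for $\re\alpha>\sigma+\frac1p-\frac{n-1}2$. In this way Miao, Yang and Zheng \cite{MYZ17} obtained the optimal condition for $p\geq\frac{2(n+1)}{n-1}$ from the decoupling theorem of Bourgain and Demeter \cite{BD15}. The estimates of \cite{GHLW25} lower this threshold, but it stays above $\frac{2n}{n-1}$. The case $n=2$ was completed in \cite{LSSY24} using \cite{GWZ20}, and the case $n=3$ follows from the recent preprint \cite{Ope26}. Roncal's survey \cite{Ron26} describes these developments and the region that they leave open.

For $2<p\leq\frac{2n}{n-1}$, this route calls for \eqref{eq:LS} with every $\sigma>0$. That estimate is open for $n\geq4$, and at any single $p>2$ it would imply that Nikodym sets for lines have full dimension; see \cite{Tao99}. Our main result is that the maximal estimate can be proved without it.

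\begin{theorem}\label{thm:stein}
Let $n\geq3$ and $2\leq p\leq p_n$.
\begin{enumerate}[label=(\roman*)]
\item If $\re\alpha>\frac1p-\frac{n-1}2$, then $\M^\alpha$ is bounded on $L^p(\R^n)$. In particular, $\M^{1-n/2}$ is bounded for $2<p\leq p_n$.
\item If $\re\alpha<\frac1p-\frac{n-1}2$, then $\M^\alpha$ is not bounded on $L^p(\R^n)$.
\end{enumerate}
\end{theorem}

Part (ii) is the necessary condition of \cite{LSSY24}. There is a parallel statement for the wave equation. Its case $p=2$, which needs more than half a derivative, goes back to Cowling \cite{Cow83}.

\begin{theorem}\label{thm:wave}
Let $n\geq3$ and $2\leq p\leq p_n$. The estimate $\|\W f\|_p\les\|(1-\Delta)^{s/2}f\|_p$ holds if $s>\frac1p$ and fails if $s<\frac1p$.
\end{theorem}

\begin{remark}
We do not solve Stein's problem for all $p$. The same bounds are expected up to $p=\frac{2n}{n-1}$, and we reach the fraction $\frac4{n+3}$ of the interval $[2,\frac{2n}{n-1}]$. For example, $p_4=\frac{50}{21}$ and $p_5=\frac94$. Between $p_n$ and the known range of large exponents we only obtain what interpolation gives. We also do not treat the case $\re\alpha=\frac1p-\frac{n-1}2$.
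\end{remark}

Integer orders correspond to derivatives of the ordinary spherical averages. Let
\[
A^{(k)}_*f(x)=\sup_{t>0}|t^k\partial_t^kA^0_tf(x)|.
\]
This operator was studied by Kwa\'snicki \cite{Kwa26}. Stein's theorem applies to it when $n\geq2k+3$, and gives nothing in the borderline dimension $n=2k+2$. The case $k=1$, $n=4$ was treated in \cite{Ron26} by local smoothing. We can handle every $k$.

\begin{corollary}\label{cor:derivative}
Let $k\geq1$ and $n\geq2$. The operator $A_*^{(k)}$ is bounded on $L^p(\R^n)$ for some $1\leq p<\infty$ if and only if $n\geq2k+2$. When $n=2k+2$, it is bounded for $2<p\leq p_n$.
\end{corollary}

The upper bounds in these three statements are proved in \Cref{sec:maximal}, and the lower bounds in \Cref{sec:lower}.

\subsection{Local smoothing relative to fractal measures}
Let $\cC(\gamma)$ be the class of Borel measures $\nu\geq0$ on $\R^n\times[1,2]$ that give mass at most $r^\gamma$ to every ball of radius $r\leq1$. Our starting point is the method of Chang, Dosidis and Kim \cite{CDK22}; see also Ham, Ko and Lee \cite{HKL22}. In that method, the parameters selected by a linearized maximal function are recorded in a measure of class $\cC(\gamma)$. The problem becomes a local smoothing estimate relative to this measure, and the non-concentration condition is then used geometrically. For $\M^\alpha$ and $\W$, the relevant dimension is $\gamma=n$.

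We write $A\les B$ for $A\leq CB$, and $A\less B$ if $A\leq C_\epsilon\lambda^\epsilon B$ for every $\epsilon>0$. The constants never depend on $\lambda$, $f$ or $\nu$.

\begin{theorem}\label{thm:fractal}
Let $n\geq3$, $0<\kappa\leq1$ and
\[
2\leq p\leq2+\frac{8\kappa}{(n-1)(n+1+2\kappa)}.
\]
Then for $\nu\in\cC(n+1-\kappa)$ and $\lambda\geq2$,
\[
\|\wave P_\lambda f\|_{L^p(\nu)}\less\lambda^{\kappa/p}\|f\|_p .
\]
The exponent $\kappa/p$ is sharp.
\end{theorem}

We outline the proof for $\kappa=1$. Sobolev embedding uses only that $\nu$ has density at most $\lambda$ at the scale $1/\lambda$. In fact, $\nu$ has density at most $\mu$ at the scale $1/\mu$ for every $\mu\geq 1$. A weighted decoupling inequality reduces the problem to the square function of the wave, which is a sum of planks pointing along light rays. The part of this sum with frequency $\mu$ poses a Kakeya problem for tubes of eccentricity at most $\lambda/\mu$. We cannot solve that problem without loss. However, the loss is a power of $\lambda/\mu$, and the density of $\nu$ gains a factor $\lambda/\mu$. A hairbrush argument keeps the loss within this gain.

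The tools have the following sources. The weighted decoupling inequality is a form of the refined decoupling of Guth, Iosevich, Ou and Wang \cite{GIOW20}, which Harris \cite{Har22} adapted to the cone. Combining it with incidence bounds is the strategy of Wang and Wu \cite{WW24} and of \cite{GHLW25}. The frequency decomposition of a square function follows \cite{GWZ20}. Our estimate for light rays uses Wolff's two-ends and hairbrush arguments \cite{Wol95,Wol01} and Christ's refinements \cite{Chr98}. For averages over curves, maximal estimates beyond the reach of local smoothing were recently proved by Oh and Woo \cite{OW26}, through estimates on fractal sets, and by Gan, Oh and Shin \cite{GOS26}. Apart from textbook facts, the only result that we use without proof is the decoupling theorem for the cone (\Cref{thm:BD}).

\subsection*{Organization of the article}
\Cref{sec:maximal} derives the maximal estimates from \Cref{thm:fractal}. The estimate in \Cref{thm:fractal} is proved in \Cref{sec:fractal}, except for one geometric lemma, which is proved in \Cref{sec:rays}. \Cref{sec:lower} contains the examples.

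\section{The maximal functions $\M^\alpha$ and $\W$}\label{sec:maximal}
Throughout this section, $n\geq3$ and $2\leq p\leq p_n$. Fix a smooth radial function $\varphi$ which equals $1$ for $|\xi|\leq1$ and vanishes for $|\xi|\geq2$. Put $\beta(\xi)=\varphi(\xi)-\varphi(2\xi)$ and $P_\lambda=\beta(D/\lambda)$, where $\lambda$ is a power of $2$. Let $\tilde P_\lambda$ be a similar projection with $\tilde P_\lambda P_\lambda=P_\lambda$.

\subsection{Linearization}
Given a measurable function $t:\R^n\to[1,2]$, let $\nu$ be the image of Lebesgue measure under $x\mapsto(x,t(x))$. A ball of radius $r$ has $\nu$-measure $O(r^n)$, so a fixed multiple of $\nu$ belongs to $\cC(n)$. Thus \Cref{thm:fractal} with $\kappa=1$ gives
\begin{equation}\label{eq:local}
\Big\|\sup_{1\leq t\leq2}|e^{\pm it\sqrt{-\Delta}}P_\lambda f|\Big\|_p\less\lambda^{1/p}\|f\|_p .
\end{equation}
(The minus sign follows by complex conjugation.)

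\begin{proof}[Proof of the upper bound in \Cref{thm:wave}]
Fix $\lambda\geq2$. If $1\leq2^j\leq\lambda/2$, then by \eqref{eq:local} and scaling, the supremum of $|\wave P_\lambda f|$ over $2^{-j}\leq t\leq2^{1-j}$ has $L^p$ norm $\less\lambda^{1/p}\|\tilde P_\lambda f\|_p$. There are $O(\log\lambda)$ such $j$. The supremum over $0<t\leq2/\lambda$ is dominated by the Hardy--Littlewood maximal function of $\tilde P_\lambda f$. For $s>1/p$ we may sum over $\lambda$. The low frequencies are harmless, since the kernel of $\wave\varphi(D)$ is $O((1+|x|)^{-n-1})$ for $0<t\leq2$.
\end{proof}

\subsection{Multipliers of wave type}
We say that a smooth radial function $m$ on $\R^n$ is \emph{of wave type with decay $s$} if
\begin{equation}\label{eq:wavetype}
m(\xi)=\sum_\pm e^{\pm i|\xi|}a_\pm(|\xi|)\quad\text{for }|\xi|\geq1,\qquad |a_\pm^{(j)}(r)|\les_jr^{-s-j}.
\end{equation}
The operator $A_t^\alpha$ equals $m(tD)$ with
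\[
m(\xi)=\pi^{n/2}2^{n/2+\alpha-1}|\xi|^{1-n/2-\alpha}J_{n/2+\alpha-1}(|\xi|).
\]
By the asymptotic expansion of Bessel functions, $m$ is of wave type with decay $s=\frac{n-1}2+\re\alpha$. Likewise, $t^k\partial_t^kA^0_t=m(tD)$ for an $m$ of wave type with decay $s=\frac{n-1}2-k$. In both cases,
\begin{equation}\label{eq:elliptic}
a_+(r)=c_0r^{-s-i\gamma}(1+O(1/r))\qquad\text{for some }c_0\neq0,\ \gamma\in\R.
\end{equation}
Therefore \Cref{thm:stein}(i) and the positive part of \Cref{cor:derivative} follow from the next proposition. For the corollary, note that $s\geq\frac12$ when $n\geq2k+2$.

\begin{proposition}
If $m$ is of wave type with decay $s>1/p$, then $f\mapsto\sup_{t>0}|m(tD)f|$ is bounded on $L^p(\R^n)$.
\end{proposition}

\begin{proof}
Let $1\leq t\leq2$ and $\lambda\geq2$. Write
\[
a_\pm(t|\xi|)=a_\pm(|\xi|)+\int_1^t|\xi|\,a_\pm'(t'|\xi|)\,dt'.
\]
After a smooth cutoff to $|\xi|\sim\lambda$, both $a_\pm(|\xi|)$ and the integrand are $L^p$ multipliers of norm $O(\lambda^{-s})$. Hence \eqref{eq:local} gives
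\begin{equation}\label{eq:localm}
\Big\|\sup_{1\leq t\leq2}|m(tD)P_\lambda f|\Big\|_p\less\lambda^{1/p-s}\|\tilde P_\lambda f\|_p.
\end{equation}
For $2^l\leq t\leq2^{l+1}$, decompose $f=\varphi(2^lD)f+\sum_{\lambda\geq2}P_{2^{-l}\lambda}f$. The contribution of the first term is dominated by the Hardy--Littlewood maximal function of $f$. For fixed $\lambda$, we replace the supremum over $l$ by an $\ell^p$ sum and rescale \eqref{eq:localm}. Since $\sum_l\|\tilde P_{2^{-l}\lambda}f\|_p^p\les\|f\|_p^p$ for $p\geq2$, the contribution of $\lambda$ is $\less\lambda^{1/p-s}\|f\|_p$. This is summable.
\end{proof}

\section{Local smoothing relative to fractal measures}\label{sec:fractal}
In this section we prove the estimate in \Cref{thm:fractal}. We fix $0<\kappa\leq1$ and $\nu\in\cC(n+1-\kappa)$, and set
\[
d=n-1\geq2,\qquad q=2+\frac4d.
\]

\subsection{Reduction to two estimates}
By a finite partition of unity and rotations, we may replace $\beta$ by a smooth function $\beta_0$ supported in a small conic neighborhood of $e_n$. We parametrize the corresponding part of the unit sphere as a graph over a small cube $Q_0\subset\R^d$. A \emph{cap of size $r$} is the image of a dyadic subcube of $Q_0$ whose side is $r$ times that of $Q_0$. The center of a cap $\tau$ is denoted by $v_\tau$.

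Let $N$ be a power of $2$ with $N^2\sim\lambda$. The letter $\theta$ is reserved for caps of size $1/N$. Write $\beta_0(\xi/\lambda)=\sum_\theta m_\theta(\xi)$, where $m_\theta$ is a smooth bump function adapted to the sector $|\xi|\sim\lambda$, $|\xi/|\xi|-v_\theta|\les1/N$. For $f\in L^2\cap L^\infty$, put
\[
f_\theta=m_\theta(D)f,\qquad u_\theta=\wave f_\theta,\qquad u=\sum_\theta u_\theta.
\]
We discard those $\theta$ with $f_\theta=0$. With $L=2n+2$, let
\[
|y|_\theta=\lambda|y\cdot v_\theta|+N|y|,\qquad\omega_\theta(y)=\lambda N^d(1+|y|_\theta)^{-L},
\]
so that $\int\omega_\theta\sim1$. The square function that we use is
\[
H=\sum_\theta H_\theta,\qquad H_\theta(x,t)=h_\theta(x+tv_\theta),\qquad h_\theta=|f_\theta|^2*\omega_\theta.
\]
For $w=(y,t')\in\R^{n+1}$, write $\|w\|_\theta=|y+t'v_\theta|_\theta$. Each $H_\theta$ is positive, and
\begin{equation}\label{eq:moderate}
H_\theta(z+w)\leq(1+\|w\|_\theta)^LH_\theta(z).
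\end{equation}
On the support of $m_\theta$, the function $|\xi|-v_\theta\cdot\xi$ is $O(1)$, and so are its derivatives after rescaling the support to unit size. Hence $u_\theta(x,t)$ is the value at $x+tv_\theta$ of the convolution of $f_\theta$ with a kernel of size $O((1+|t|)^L\omega_\theta)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:majorant}
|u_\theta(x,t)|^2\les(1+|t|)^{2L}H_\theta(x,t).
\end{equation}

\begin{proposition}\label{prop:dec}
We have
\[
\int|u|^qH^{-2/d}\,d\nu\less\lambda^\kappa\|f\|_2^2.
\]
\end{proposition}

\begin{proposition}\label{prop:square}
If $\|f\|_\infty\leq1$ and $1\leq b\leq1+\frac{2\kappa}d$, then
\[
\int H^b\,d\nu\less\lambda^\kappa\|f\|_2^2.
\]
\end{proposition}

\begin{proof}[Proof that \Cref{prop:dec,prop:square} imply the estimate in \Cref{thm:fractal}]
By H\"older's inequality,
\[
\int|u|^p\,d\nu\leq\Big(\int|u|^qH^{-2/d}\,d\nu\Big)^{p/q}\Big(\int H^b\,d\nu\Big)^{1-p/q},\qquad b=\frac{2p}{d(q-p)}.
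\]
The exponent $b$ increases with $p$. It equals $1$ at $p=2$, and it equals $1+\frac{2\kappa}d$ at $p=2+\frac{8\kappa}{d(d+2+2\kappa)}$. Therefore, for $p$ as in the theorem, homogeneity gives
\[
\int|u|^p\,d\nu\less\lambda^\kappa\|f\|_2^2\|f\|_\infty^{p-2}.
\]
For $p=2$ this is the claim. For $p>2$ it is the claim in restricted form. We also have the trivial bound $\|u\|_\infty\les\lambda^n\|f\|_\infty$. Real interpolation gives a strong type estimate at any $p_1>p$, with norm $\lambda^{\kappa/p+O(p_1-p)}$. We interpolate this with the $L^2$ estimate to return to the exponent $p$. Since $p_1$ may be arbitrarily close to $p$, the loss is an arbitrarily small power of $\lambda$.
\end{proof}

The measure $\nu$ enters both propositions through the following standard lemma; compare \cite[Section 4.4]{CDK22}.

\begin{lemma}\label{lem:measure}
Let $\mu\geq1$, $B>n+1$, $b\geq1$ and $\Psi_{\mu,B}(z)=\mu^{n+1}(1+\mu|z|)^{-B}$. If $G$ is a bounded function with Fourier support in $B(0,C\mu)\subset\R^{n+1}$, then $|G|^b\les|G|^b*\Psi_{\mu,B}$. Moreover,
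\[
\nu*\Psi_{\mu,B}(x,t)\les\mu^\kappa(1+|t|)^{n+1-B}.
\]
\end{lemma}

\begin{proof}
For the first claim, write $G$ as its convolution with a Schwartz function at the scale $1/\mu$ and apply H\"older's inequality. For the second, cover a ball of radius $2^l/\mu$ by balls of radius $1/\mu$. This bounds its measure by $C2^{l(n+1)}\mu^{\kappa-n-1}$. If the ball is centered at $(x,t)$, its measure vanishes unless $2^l\geq|t|-2$. Now sum over $l\geq0$.
\end{proof}

\subsection{Proof of \Cref{prop:dec}}
We use the decoupling theorem in the following form.

\begin{theorem}[{\cite[Theorem 1.2]{BD15}}]\label{thm:BD}
Let $K\geq1$. Consider boundedly overlapping sectors of aperture $O(1/K)$ in the cone $\{(\xi,|\xi|):|\xi|\sim1\}\subset\R^{n+1}$. If $G_j$ has Fourier support in the $O(K^{-2})$-neighborhood of the $j$-th sector, then for every $\epsilon>0$,
\[
\Big\|\sum_jG_j\Big\|_q\leq C_\epsilon K^\epsilon\Big(\sum_j\|G_j\|_q^2\Big)^{1/2}.
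\]
\end{theorem}

Fix a Schwartz function $\chi$ on $\R$ with Fourier support in $[-1,1]$ and $|\chi|\geq1$ on $[1,2]$. Put $F_\theta=\chi(t)u_\theta$ and $F=\sum_\theta F_\theta$.

\begin{lemma}[Weighted decoupling]\label{lem:weighted}
With integrals taken over $\R^{n+1}$,
\[
\int|F|^qH^{-2/d}\less\sum_\theta\int|F_\theta|^qH_\theta^{-2/d}.
\]
\end{lemma}

\begin{proof}
Fix $\epsilon>0$, and let $K$ be a large power of $2$, to be chosen in terms of $\epsilon$. Let
\[
\tilde H_\theta(z)=\sup_w\,(1+K^{-2}\|w\|_\theta)^{-L}H_\theta(z+w).
\]
By \eqref{eq:moderate}, $H_\theta\leq\tilde H_\theta\leq K^{2L}H_\theta$, so it is enough to prove the lemma for these weights. They satisfy \eqref{eq:moderate} with $K^{-2}\|w\|_\theta$ in place of $\|w\|_\theta$. For a cap $\tau$, let $F_\tau$ and $\tilde H_\tau$ be the sums of $F_\theta$ and $\tilde H_\theta$ over $\theta\subset\tau$.

Let $\tau$ have size $r\geq K/N$, and let $\tau'$ run over its subcaps of size $r/K$. We claim that
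\begin{equation}\label{eq:step}
\int|F_\tau|^q\tilde H_\tau^{-2/d}\leq C_\epsilon K^{q\epsilon}\sum_{\tau'}\int|F_{\tau'}|^q\tilde H_{\tau'}^{-2/d},
\end{equation}
with $C_\epsilon$ independent of $K$.

Choose coordinates in which $v_\tau=e_n$. The linear map
\[
T:(\xi',\ \xi_{n+1}+\xi_n,\ \xi_{n+1}-\xi_n)\mapsto\Big(\frac{\xi'}{\lambda r},\ \frac{\xi_{n+1}+\xi_n}\lambda,\ \frac{\xi_{n+1}-\xi_n}{\lambda r^2}\Big)
\]
preserves the light cone. Since $\lambda r^2\ges K^2$, it sends the Fourier supports of the $F_{\tau'}$ into sets of the kind in \Cref{thm:BD}. Let $\Box$ be the preimage of the unit ball under $T$, and let $\|w\|=\sup_{\zeta\in\Box}|w\cdot\zeta|$.

Suppose that $\theta\subset\tau$, that $|\xi|\leq\lambda$, and that $\xi$ is within $N$ of the line $\R v_\theta$. Then $|\xi'|\les\lambda r$ and $|\xi\cdot v_\theta-\xi_n|\les\lambda r^2$, so $(\xi,\xi\cdot v_\theta)\in C\Box$. Taking the supremum over such $\xi$ shows that $\|w\|_\theta\les\|w\|$. Consequently,
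\begin{equation}\label{eq:moderate2}
\tilde H_\sigma(z+w)\les(1+K^{-2}\|w\|)^L\tilde H_\sigma(z)\qquad\text{for every cap }\sigma\subset\tau\text{ of size at least }1/N.
\end{equation}

Let $\Phi$ be a linear rescaling of a fixed Schwartz function, with Fourier support in $K^{-2}\Box$ and $\int|\Phi|^q=1$. It decays rapidly in $K^{-2}\|w\|$. By \eqref{eq:moderate2},
\begin{equation}\label{eq:average}
\int\tilde H_\sigma(z)^{-2/d}|\Phi(w-z)|^q\,dz\sim\tilde H_\sigma(w)^{-2/d},
\end{equation}
with constants independent of $K$. \Cref{thm:BD} still applies to the functions $F_{\tau'}\Phi(\cdot-z)$. Write $X_\sigma(z)=\|F_\sigma\Phi(\cdot-z)\|_q$. By decoupling and H\"older's inequality, and since $\frac q2-1=\frac2d$,
\[
X_\tau^q\leq C_\epsilon K^{q\epsilon}\Big(\sum_{\tau'}X_{\tau'}^2\Big)^{q/2}\leq C_\epsilon K^{q\epsilon}\Big(\sum_{\tau'}\tilde H_{\tau'}\Big)^{2/d}\sum_{\tau'}X_{\tau'}^q\tilde H_{\tau'}^{-2/d}.
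\]
Divide by $\tilde H_\tau^{2/d}$, integrate in $z$, and apply \eqref{eq:average} on both sides. This proves \eqref{eq:step}.

Now choose $K$ so that $C_\epsilon\leq K^\epsilon$. Let $r_0\in(1/K,1]$ be such that $Nr_0$ is a power of $K$. We pass to caps of size $r_0$ by the triangle inequality, at a cost depending only on $K$. Iterating \eqref{eq:step} down to the size $1/N$ then costs at most $N^{(q+1)\epsilon}$.
\end{proof}

By \eqref{eq:majorant} and the decay of $\chi$, we have $|F_\theta|^2\les H_\theta$. Hence $|F_\theta|^qH_\theta^{-2/d}\les|F_\theta|^2$, and \Cref{lem:weighted} and Plancherel's theorem give
\[
\int|F|^qH^{-2/d}\less\|f\|_2^2.
\]
Finally, $F$ has Fourier support in $B(0,C\lambda)$, and \eqref{eq:moderate} implies $H(z+w)\les(1+\lambda|w|)^LH(z)$. As $2/d\leq1$, \Cref{lem:measure} with $B=L+n+2$ yields
\[
\int|u|^qH^{-2/d}\,d\nu\les\int|F|^qH^{-2/d}\,(\nu*\Psi_{\lambda,n+2})\,dz\less\lambda^\kappa\|f\|_2^2.
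\]
This proves \Cref{prop:dec}.

\subsection{Proof of \Cref{prop:square}}
The geometric input is the following Nikodym-type estimate for light rays.

\begin{lemma}\label{lem:rays}
Let $A\geq2$, and let $\tau$ be a cap of size $r\geq A^{-1/d}$. Suppose that $G\geq0$ is integrable on $\R^n\times\tau$, and that
\begin{equation}\label{eq:hyp}
G(x,v)\leq A,\qquad\int_\tau G(x,v)\,dv\leq1\qquad\text{for all }x,v.
\end{equation}
Let $\rho(x,t)=\int_\tau G(x+tv,v)\,dv$. Then for every $\epsilon>0$,
\[
\int_{\R^n\times[-1,1]}\rho^{1+2/d}\les_\epsilon A^\epsilon\,rA^{1/d}\iint G.
\]
\end{lemma}

We prove it in \Cref{sec:rays}. The hypotheses \eqref{eq:hyp} are invariant under dilations in $x$. So the lemma also holds on $\R^n\times[-R,R]$, with an extra factor $R$. In addition, $\int\rho(x,t)\,dx=\iint G$ for each $t$. By H\"older's inequality, for $b$ as in \Cref{prop:square},
\begin{equation}\label{eq:raysb}
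\int_{\R^{n+1}}(1+|t|)^{-2}\rho^b\les_\epsilon A^\epsilon(rA^{1/d})^\kappa\iint G.
\end{equation}
Here we used $\frac d2(b-1)\leq\kappa$ and $rA^{1/d}\geq1$.

\subsubsection*{Frequency decomposition}
The Fourier transform of $|f_\theta|^2$, and hence that of $h_\theta$, is supported where $|\xi|\leq4\lambda$ and $\xi$ is within $O(N)$ of $\R v_\theta$. Let $h_\theta^\mu=P_\mu h_\theta$ for dyadic $\mu\geq2$, and let $h^1_\theta=\varphi(D)h_\theta$. Then
\[
H=\sum_{1\leq\mu\les\lambda}H^\mu,\qquad H^\mu(x,t)=\sum_\theta h^\mu_\theta(x+tv_\theta).
\]
There are $O(\log\lambda)$ terms, so we may fix $\mu$. The function $H^\mu$ has Fourier support in $B(0,C\mu)\subset\R^{n+1}$. By \Cref{lem:measure}, for any $B$,
\begin{equation}\label{eq:gain}
\int|H^\mu|^b\,d\nu\les_B\mu^\kappa\int(1+|t|)^{-B}|H^\mu|^b\,dx\,dt.
\end{equation}

Choose a dyadic $r\in[1/N,1]$ with $r\sim\min(1,N/\mu)$. For each cap $\tau$ of size $r$, let $H^\mu_\tau$ be the part of $H^\mu$ coming from $\theta\subset\tau$. If $\mu>N$, then $H_\tau^\mu(\cdot,t)$ has Fourier support where $|\xi|\sim\mu$ and $\xi$ is within $O(N)$ of $\R v_\tau$. These sets overlap boundedly, and they carry smooth cutoffs with kernels bounded in $L^1$. Since $1\leq b\leq2$, interpolation between $L^1$ and $L^2$ gives
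\begin{equation}\label{eq:orth}
\|H^\mu(\cdot,t)\|_b^b\les\sum_\tau\|H_\tau^\mu(\cdot,t)\|_b^b.
\end{equation}
If $\mu\leq N$, there are $O(1)$ caps $\tau$ and \eqref{eq:orth} is trivial.

\subsubsection*{Passing to light rays}
Fix $\tau$. Define the norm
\[
|y|_{\tau,\mu}=\mu|y\cdot v_\tau|+\min(\mu,N)|y|,
\]
and let $\omega$ be the multiple of $(1+|y|_{\tau,\mu})^{-n-1}$ with integral $1$. Let $\theta\subset\tau$. Since $\mu r\les N$ and $\mu\les\lambda$,
\begin{equation}\label{eq:norms}
|y|_{\tau,\mu}\les|y|_\theta,\qquad|y|_{\tau,\mu}\les\mu|y|,\qquad|v-v_\theta|_{\tau,\mu}\les1\quad(v\in\theta).
\end{equation}
For the last bound, note that $|v-v_\theta|\les1/N$ and $|(v-v_\theta)\cdot v_\tau|\les r/N$.

The Fourier support of $h_\theta^\mu$ lies in a bounded multiple of the dual unit ball of $|\cdot|_{\tau,\mu}$. Hence $|h_\theta^\mu|\les|h_\theta^\mu|*\omega$. By the first two bounds in \eqref{eq:norms} and our choice of $L$, convolving $\omega$ with $\omega_\theta$, or with the modulus of the kernel defining $h^\mu_\theta$ from $h_\theta$, gives a function that is $O(\omega)$. Therefore
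\[
|h_\theta^\mu|\les g_\theta:=|f_\theta|^2*\omega.
\]
Set $G(x,v)=N^dg_\theta(x)$ for $v\in\theta\subset\tau$. The last bound in \eqref{eq:norms} gives
\begin{equation}\label{eq:dominate}
|H_\tau^\mu(x,t)|\les(1+|t|)^{n+1}\int_\tau G(x+tv,v)\,dv.
\end{equation}
Also, $\iint G\sim\sum_{\theta\subset\tau}\|f_\theta\|_2^2$.

We now use $\|f\|_\infty\leq1$ to verify \eqref{eq:hyp}. First, $|f_\theta|\les1$, so $G\les N^d$. Next, let $U$ be any unit ball for the norm $|\cdot|_{\tau,\mu}$, and let $U'$ be the concentric ball of radius $\lambda^\epsilon$. By \eqref{eq:norms}, the kernel of $m_\theta(D)$ decays rapidly in this norm. So the part of $f$ outside $U'$ contributes $O_\epsilon(\lambda^{-n})$ to $f_\theta$ on $U$. Applying Plancherel's theorem to the other part, we obtain
\[
\sum_{\theta\subset\tau}\int_U|f_\theta|^2\les_\epsilon\int_{U'}|f|^2+|U|\les\lambda^{n\epsilon}|U|.
\]
It follows that $\int_\tau G(x,v)\,dv\sim\sum_{\theta\subset\tau}g_\theta(x)\less1$.

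Thus, after division by $C_\epsilon\lambda^\epsilon$, the function $G$ satisfies \eqref{eq:hyp} with $A=N^d$. (We may assume $N\geq2$.) By \eqref{eq:raysb} and \eqref{eq:dominate}, for $B$ large,
\[
\int(1+|t|)^{-B}|H_\tau^\mu|^b\less(rN)^\kappa\sum_{\theta\subset\tau}\|f_\theta\|_2^2.
\]
Combining this with \eqref{eq:gain} and \eqref{eq:orth}, we conclude that
\[
\int|H^\mu|^b\,d\nu\less(\mu rN)^\kappa\|f\|_2^2\les\lambda^\kappa\|f\|_2^2.
\]
This proves \Cref{prop:square}.

\section{Lower bounds}\label{sec:lower}
All the lower bounds come from a single wave packet, as in \cite{LSSY24}. In this section, $n\geq2$ and $1\leq p<\infty$. Let $\phi\geq0$ be a nonzero smooth function supported in the unit ball, let $c>0$ be small, and let $\lambda$ be large. Define
\[
\widehat f(\xi)=\phi\Big(\frac{\xi'}{c\lambda^{1/2}},\frac{\xi_n-\lambda}{c\lambda}\Big),\qquad
\Pi=\{(x,t):|x'|\leq c\lambda^{-1/2},\ |x_n+t|\leq c\lambda^{-1},\ 1\leq t\leq2\}.
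\]
With $V=\lambda^{(n+1)/2}$, we have $\|f\|_p^p\sim V^{p-1}$ and $|\Pi|\sim1/V$. The projection of $\Pi$ to $\R^n$ has measure $\sim\lambda/V$. For $(x,t)\in\Pi$ and $\xi$ in the support of $\widehat f$, the phase
\[
x\cdot\xi+t|\xi|=x'\cdot\xi'+(x_n+t)\xi_n+t(|\xi|-\xi_n)
\]
is $O(c)$. Therefore $|\wave f|\ges V$ and $|\wave P_\lambda f|\ges V$ on $\Pi$.

\subsection{Lower bounds for $\W$ and for fractal measures}
The preceding computation shows that $\|\W f\|_p\ges\lambda^{1/p}\|f\|_p$, which completes the proof of \Cref{thm:wave}.

Next, the measure $d\nu=\lambda^\kappa1_\Pi\,dx\,dt$ gives a ball of radius $r$ mass $\les\lambda^\kappa r^n\min(r,1/\lambda)\leq r^{n+1-\kappa}$. It satisfies $\|\wave P_\lambda f\|_{L^p(\nu)}\ges\lambda^{\kappa/p}\|f\|_p$. So the exponent in \Cref{thm:fractal} is sharp.

\subsection{Lower bounds for $\M^\alpha$ and $A_*^{(k)}$}
Let $m$ satisfy \eqref{eq:wavetype} and \eqref{eq:elliptic}. On the support of $\widehat f$, we have $a_+(t|\xi|)=a_+(t\lambda)(1+O(c))$. So the term with the plus sign contributes $\ges\lambda^{-s}V$ to $|m(tD)f(x)|$ on $\Pi$. The other term decays rapidly in $\lambda$ there, because the $\xi_n$-derivative of its phase is close to $-2t$. Thus
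\[
\Big\|\sup_{t>0}|m(tD)f|\Big\|_p\ges\lambda^{1/p-s}\|f\|_p,
\]
and boundedness requires $s\geq1/p$. This proves \Cref{thm:stein}(ii). For $A_*^{(k)}$, it forces $\frac{n-1}2-k>0$, that is, $n\geq2k+2$. This completes the proof of \Cref{cor:derivative}.

\appendix
\section{A geometric estimate for light rays}\label{sec:rays}
Here we prove \Cref{lem:rays}. Put $a=1+2/d\leq2$ and fix a small $\epsilon>0$. Implicit constants may depend on $\epsilon$, while the constants $C$ in exponents depend only on $n$. We work on the time interval $[-1,1)$, which we count among the dyadic intervals.

\subsection{Selecting the angle}
For a cap $\sigma\subset\tau$, let $G_\sigma$ be the restriction of $G$ to $v\in\sigma$, and let $\rho_\sigma$ be the corresponding part of $\rho$. The set where $\rho\leq1$ is acceptable, because $\int\rho=2\iint G$ and $rA^{1/d}\geq1$.

At any other point $z$, choose a cap $\sigma\subset\tau$ maximizing $s^{-\epsilon}\rho_\sigma(z)$, where $s$ is the size of $\sigma$. Comparison with $\tau$ gives $s^\epsilon\rho(z)\leq\rho_\sigma(z)\les As^d$. Hence $s\ges1/A$ and $\rho_\sigma(z)\ges A^{-\epsilon}\rho(z)$. We sort the points according to $s$, $\sigma$ and the dyadic size $M$ of $\rho_\sigma(z)$. There are $O(\log A)$ choices for each of $s$ and $M$, and caps of the same size are disjoint. So it suffices to prove that
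\begin{equation}\label{eq:goal}
M^a|Y|\les A^{C\epsilon}\,rA^{1/d}\iint G_\sigma
\end{equation}
whenever $\sigma$ has size $s\leq r$, $M\les A$, and $Y$ is a set of positive measure on which
\begin{equation}\label{eq:transverse}
\rho_\sigma\sim M,\qquad\rho_{\sigma'}\les(s'/s)^\epsilon M\quad\text{for every cap }\sigma'\subset\sigma\text{ of size }s'.
\end{equation}

A \emph{ray} is a pair $\ell=(x,v)\in\R^n\times\sigma$, and its point at time $t$ is $\ell(t)=(x-tv,t)$. We equip the rays with the measure $dG=G\,dx\,dv$. The rays through $z=(y,t)$ are the pairs $(y+tv,v)$. The \emph{mass at $z$} of a set of these rays is its measure with respect to $G(y+tv,v)\,dv$. Thus the total mass at $z$ is $\rho_\sigma(z)$. For a set $E\subset\R^{n+1}$, let $E(\ell)=\{t:\ell(t)\in E\}$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
M|Y|\sim\int|Y(\ell)|\,dG(\ell).
\end{equation}

\subsection{Selecting the length}
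Suppose that the rays with $|Y(\ell)|\leq1/A$ account for half of the integral in \eqref{eq:fubini}. Then $M^a|Y|\les M^{2/d}A^{-1}\iint G_\sigma\les\iint G_\sigma$, and we are done.

Otherwise, discard these rays. For each remaining ray, choose a dyadic interval $I(\ell)$ maximizing $|I|^{-\epsilon^2}|Y(\ell)\cap I|$. Comparison with $[-1,1)$ shows that $|I(\ell)|\ges A^{-2}$ and $|Y(\ell)\cap I(\ell)|\ges A^{-2\epsilon^2}|Y(\ell)|$. Put $\eta=A^{-3\epsilon^2}$. By pigeonholing, there are numbers $m\les h$ and a set of rays $\cL$ such that
\begin{equation}\label{eq:pigeon}
|I(\ell)|=h,\quad|Y(\ell)\cap I(\ell)|\sim m\quad(\ell\in\cL),\qquad m\,G(\cL)\ges\eta M|Y|.
\end{equation}
The maximality of $I(\ell)$ gives the two-ends condition
\begin{equation}\label{eq:twoends}
|Y(\ell)\cap J|\les(|J|/h)^{\epsilon^2}m\qquad\text{for all }\ell\in\cL\text{ and all intervals }J\subset I(\ell).
\end{equation}

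Say that $z\in Y$ and $\ell\in\cL$ are \emph{incident} if $z=\ell(t)$ with $t\in I(\ell)$. The total measure of the incidences is $\cI\sim m\,G(\cL)$. We refine three times:
\begin{itemize}
\item $Y_1$ consists of the $z\in Y$ at which the incident rays have mass at least $\cI/(2|Y|)$.
\item $\cL_1$ consists of the $\ell\in\cL$ with $|Y_1(\ell)\cap I(\ell)|\geq\cI/(4G(\cL))$.
\item $Y_2$ consists of the $z\in Y_1$ at which the incident rays of $\cL_1$ have mass at least $\cI/(8|Y|)$.
\end{itemize}
These steps remove incidences of measure at most $\cI/2$, $\cI/4$ and $\cI/8$, respectively. So there is a ray $\ell_0=(x_0,v_0)\in\cL_1$ with $|Y_2(\ell_0)\cap I|\ges m$, where $I=I(\ell_0)$.

\subsection{The hairbrush}
Let $t\in Y_2(\ell_0)\cap I$. The rays of $\cL_1$ incident to $\ell_0(t)$ have mass $\ges\eta M$. They all satisfy $I(\ell)=I$, since $I$ is the only dyadic interval of length $h$ containing $t$. Let $s'=cA^{-3\epsilon}s$, with $c>0$ small. By \eqref{eq:transverse}, the rays through $\ell_0(t)$ with $|v-v_0|\leq s'$ have mass $\les c^\epsilon\eta M$, and we discard them. Since $G\leq A$, the directions $v$ of the remaining rays form a set of measure $\ges\eta M/A$.

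For each such ray $\ell$, the definition of $\cL_1$ and \eqref{eq:twoends} provide a set of times $t'\in I$, of measure $\ges m$, with $\ell(t')\in Y_1$ and $|t'-t|\ges h$. We have
\[
\ell(t')=(x_0-t'v_0+w,\ t'),\qquad w=(t'-t)(v_0-v).
\]
The map $(t,v,t')\mapsto\ell(t')$ is injective on these triples. Indeed, the image point determines $t'$ and $w\neq0$. The condition $|v|=1$ gives $2(t'-t)\,w\cdot v_0=|w|^2$, which determines $t$, and then $v$. The Jacobian of the map is
\[
|t'-t|^d\,|(v_0-v)\cdot v|=\tfrac12|t'-t|^d|v-v_0|^2\ges h^d(s')^2.
\]
Let $R=\{w:|w|\leq hs,\ |w\cdot v_0|\leq hs^2\}$. The image of the map lies in
\[
Z=\{(x_0-t'v_0+w,\ t'):t'\in I,\ w\in CR\}.
\]
We conclude that
\begin{equation}\label{eq:lowerZ}
|Y_1\cap Z|\ges A^{-1-C\epsilon}Mm^2h^ds^2.
\end{equation}

\subsection{Counting the rays at time zero}
Fix $t_0\in I$. For $v,v'\in\sigma$, we have $|(v-v')\cdot v_0|\les s|v-v'|$. If a ray $(x,v)$ meets $Z$, then $x=x_0+w+t'(v-v_0)$ for some $t'\in I$ and $w\in CR$, and so
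\[
x\in x_0+t_0(v-v_0)+C'R.
\]
Cover $\sigma$ by $O(h^{-d})$ sets of diameter $hs$. On each of them, $t_0(v-v_0)$ varies within a bounded multiple of $R$. Hence the possible points $x$ form a set of measure $\les h^{-d}|R|\sim hs^{d+2}$. By the second hypothesis in \eqref{eq:hyp}, the rays that meet $Z$ have $dG$-measure $\les hs^{d+2}$.

Now count the incidences between $Y_1\cap Z$ and $\cL$. Each point contributes $\ges\eta M$, and each ray contributes $\les m$. Thus
\[
\eta M\,|Y_1\cap Z|\les m\,hs^{d+2}.
\]
Together with \eqref{eq:lowerZ}, this gives $M^2mh^{d-1}\les A^{1+C\epsilon}s^d$. Since $m\les h$, it follows that
\[
M^{2/d}m\les A^{C\epsilon}sA^{1/d}.
\]
By \eqref{eq:pigeon},
\[
M^a|Y|\les\eta^{-1}M^{2/d}m\,G(\cL)\les A^{C\epsilon}sA^{1/d}\iint G_\sigma.
\]
As $s\leq r$, this proves \eqref{eq:goal}, and with it \Cref{lem:rays}.

\end{document}
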